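\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\1{\mathbf{1}}
\def\rmd{\mathrm{d}}
\def\rme{\mathrm{e}}
\def\cS{\mathcal{S}}
\def\cP{\mathcal{P}}
\def\cG{\mathcal{G}}
\def\Cap{\operatorname{cap}}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}
\def\tail{\overline{\Phi}}

\begin{document}

\title[Sign clusters of the Gaussian free field]{Rosenblatt fluctuations for the number of sign clusters of the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G60; 60K35; Secondary 60F05, 60G15}
\keywords{Gaussian free field; sign clusters; Wiener chaos; Rosenblatt distribution; long-range dependence}

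\begin{abstract}
We count the sign clusters of the discrete Gaussian free field that lie in a box of side $R$. In dimension three, we prove that the variance of this count has exact order $R^4$ and that the limit law is a non-Gaussian Rosenblatt distribution. In dimension four, the variance has exact order $R^4\log R$ and the limit is Gaussian. This decides an alternative left open by McAuley and Muirhead. The leading term of the count lies in the second Wiener chaos, and the main point is to prove that its coefficient, the curvature of the cluster density at level zero, is strictly positive.
\end{abstract}

\maketitle

\section{Introduction}

The number of clusters is one of the basic statistics of a percolation model. For independent percolation it obeys a central limit theorem with a variance proportional to the volume, see \cite{CG,Pen}. The level sets of the Gaussian free field on $\Z^d$, $d\geq3$, form a standard model of percolation with long memory. Their study goes back to \cite{BLM}. The critical level $\ell_c$ is finite \cite{RS} and strictly positive \cite{DPR}, and finite clusters are small at every other level \cite{DGRS,PS}.

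The cluster count is not a local function of the field, so the classical limit theorems under long memory \cite{Taq,DM} do not apply to it. For smooth Gaussian fields, variance bounds and limit theorems are given in \cite{BMM1,BMM2,McA}. It was predicted in \cite{BMM1} that there may be anomalous levels, at which the variance is smaller than at the others.

The closest work to ours is that of McAuley and Muirhead \cite{MM}, who expanded the cluster count of the free field in Wiener chaos. Let $\mu(\ell)$ be the mean number of clusters per site at level $\ell$. They showed that, at non-critical levels, the fluctuations are governed by the first derivatives of $\mu$. If $\mu'(\ell)\neq0$, the variance has order $R^{d+2}$ and the limit is Gaussian. For the sign clusters, which correspond to $\ell=0$, symmetry gives $\mu'(0)=0$, and their results leave an alternative. If $\mu''(0)\neq0$, the variance has order $R^4$ for $d=3$, with a non-Gaussian limit, and order $R^4\log R$ for $d=4$. If $\mu''(0)=0$, the variance is smaller and the limit is Gaussian. The function $\mu$ is not explicit. As far as we know, the alternative has remained undecided, and no level was known at which the limit is not Gaussian.

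In this paper we obtain:
\begin{enumerate}[a)]
\item the inequality $\mu''(0)>0$ for $d=3$ and $d=4$, and with it the order of the variance and the limit law of the number of sign clusters;
\item an $L^2$ approximation of this number by a multiple of the sum of squares of the field, with an error $O(R^{d/2})$;
\item for $d=3$, the limit laws in the window of levels of width $R^{-1/2}$ around zero.
\end{enumerate}
Item a) is the main contribution. Item b) is a quantitative form of a reduction that underlies \cite{MM}. We prove it directly and do not use the results of \cite{MM} in any proof.

Our plan is taken from the analysis of the wavelet scalogram by Clausel, Roueff, Taqqu and Tudor \cite{CRTT}. The scalogram involves only chaoses of even order. They bound the terms of order four and higher, and show that the term of order two is asymptotically a universal Rosenblatt variable, multiplied by the value of a kernel at zero frequency. The number of sign clusters is also an even functional of a Gaussian field with long memory, and the same plan applies. There is one essential difference. In \cite{CRTT} the multiplicative constant is the integral of a positive function. Here it is a series, indexed by all finite connected subsets of $\Z^d$, whose terms have no evident sign.

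We deal with this series as follows. The term attached to a cluster depends on the field only through its average with respect to the harmonic measure from infinity. This measure lives on the outer boundary of the cluster, where the field has a constant sign. We can therefore distribute each term among the boundary sites. A site can contribute negatively only if the field is unusually high on the neighbouring sites of the cluster. Since distinct clusters are disjoint, all the negative contributions together are bounded by one explicit Gaussian integral. This integral turns out to be smaller than the contribution of the clusters reduced to one site.

The sections are arranged as follows. Section~\ref{s:clusters} introduces the clusters and their density. The main result is stated in Section~\ref{s:main} and extended to small levels in Section~\ref{s:window}. Section~\ref{s:chaos} gives the chaos expansion, Section~\ref{s:L2} bounds the negligible terms and Section~\ref{s:leading} studies the leading one. Section~\ref{s:positive} proves that its coefficient is positive. The proofs are completed in Section~\ref{s:proofs}. Two appendices contain technical lemmas and the facts we need on Wiener chaos.

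\section{The sign clusters}\label{s:clusters}

Let $d\geq3$, let $P$ be the transition operator of the simple random walk on $\Z^d$, and let $G=\sum_{n\geq0}P^n$ be its Green function. We write $G(x,y)=G(x-y)$. The Gaussian free field is the centered Gaussian field $\{\varphi_x\}_{x\in\Z^d}$ with covariance $G$. It has long memory, since
\begin{equation}\label{e:Green}
G(x)\sim a_d|x|^{2-d}\quad\text{as }|x|\to\infty,\qquad a_3=\frac{3}{2\pi},\quad a_4=\frac{2}{\pi^2}\;,
\end{equation}
see \cite{LL}. Write $x\sim y$ for nearest neighbours and set
\[
m_x=\frac1{2d}\sum_{y\sim x}\varphi_y\;,\qquad v=G(0)-1\;.
\]
Since $(I-P)G=I$, the variable $\varphi_x-m_x$ is standard normal and independent of $\{\varphi_y\}_{y\neq x}$. Moreover $v=\Var(m_x)=G(y)$ for $y\sim0$. The letter $C$ denotes constants that depend only on $d$ and may change from line to line.

For a finite set $K$ and $x\in K$, let $e_K(x)$ be the probability that the walk started at $x$ never returns to $K$. Set $e_K=0$ outside $K$ and $\Cap(K)=\sum_xe_K(x)$. Then $Ge_K(z)$ is the probability of visiting $K$ starting from $z$, which equals $1$ for $z\in K$. Hence $T_K=-\sum_xe_K(x)\varphi_x$ has variance $\Cap(K)$ and covariance $-1$ with each $\varphi_y$, $y\in K$. By the Cameron--Martin formula, if $F$ is a square integrable function of $\varphi|_K$,
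\begin{equation}\label{e:CM}
\E[F(\varphi-\ell)]=\E\big[F(\varphi)\,\rme^{\ell T_K-\ell^2\Cap(K)/2}\big]\;.
\end{equation}

A \emph{cluster at level $\ell$} is a connected component of $\{\varphi>\ell\}$ or of $\{\varphi<\ell\}$. The \emph{sign clusters} are the clusters at level $0$. Let $N_R(\ell)$ be the number of clusters at level $\ell$ contained in $\Lambda_R=\{1,\dots,R\}^d$, and let $N_R=N_R(0)$.

For a finite connected set $S$, let $\partial S$ be the set of sites outside $S$ with a neighbour in $S$, and let $\overline S=S\cup\partial S$. We set
\[
E_S(\ell)=\{\varphi>\ell\text{ on }S,\ \varphi<\ell\text{ on }\partial S\}\;,\quad
p_S(\ell)=\P(E_S(\ell))\;,\quad E_S=E_S(0)\;,\quad c_S=\Cap(\overline S)\;.
\]
The measure $e_{\overline S}$ vanishes on $S$, because every neighbour of a site of $S$ is in $\overline S$. Thus
\begin{equation}\label{e:Tpos}
T_{\overline S}=\sum_{x\in\partial S}e_{\overline S}(x)\,|\varphi_x|\geq0\qquad\text{on }E_S\;.
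\end{equation}
A \emph{shape} is a finite connected set whose lexicographically smallest site is $0$. Let $\cS$ be the set of shapes. For $\cP\subset\cS$, define
\[
\kappa_\cP(\ell)=\sum_{S\in\cP}p_S(\ell)\;,\qquad\kappa=\kappa_\cS\;,\qquad\mu(\ell)=\kappa(\ell)+\kappa(-\ell)\;.
\]
The events $E_S(\ell)$, $S\in\cS$, are disjoint, so $\kappa\leq1$. By dominated convergence, $R^{-d}\E[N_R(\ell)]\to\mu(\ell)$. We denote by $N_R^\cP$ the number of sign clusters contained in $\Lambda_R$ that are translates of a shape in $\cP$.

We use one result from percolation theory. Panagiotis and Severo \cite{PS} proved that, for $d\geq3$ and $\ell\neq\ell_c$, the probability that the component of the origin in $\{\varphi\geq\ell\}$ is finite and has capacity at least $r$ decays exponentially in $r$. Since $\ell_c>0$ by \cite{DPR}, this applies to $\ell=0$. By Lemma~\ref{l:cap}(i), there is therefore $\eta=\eta(d)>0$ such that
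\begin{equation}\label{e:tails}
\sum_{S\in\cS}p_S(0)\,\rme^{\eta c_S}<\infty\;,\qquad
\sum_{S\in\cS,\,|S|=k}p_S(0)\leq C\rme^{-\eta k^{1/3}}\;.
\end{equation}
The next statement, and the use of \eqref{e:CM} to obtain it, are also from \cite{PS}. We include the short argument.

\begin{proposition}\label{p:series}
For every $\cP\subset\cS$, the function $\kappa_\cP$ is analytic near $0$ and
\begin{equation}\label{e:series}
\kappa_\cP''(0)=\sum_{S\in\cP}p_S''(0)\;,\qquad p_S''(0)=\E\big[\1_{E_S}(T_{\overline S}^2-c_S)\big]\;,
\end{equation}
where the series converges absolutely.
\end{proposition}
\begin{proof}
By \eqref{e:CM}, $p_S(\ell)=\E[\1_{E_S}\exp(\ell T_{\overline S}-\ell^2c_S/2)]$, which is an entire function of $\ell$. By \eqref{e:Tpos} and the Cauchy--Schwarz inequality,
\[
\sum_{S\in\cS}\sup_{\ell\in\mathbb C,\,|\ell|\leq\varepsilon}|p_S(\ell)|
\leq\sum_{S\in\cS}\E\big[\1_{E_S}\rme^{\varepsilon T_{\overline S}+\varepsilon^2c_S/2}\big]
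\leq\kappa(2\varepsilon)^{1/2}\Big(\sum_{S\in\cS}p_S(0)\rme^{3\varepsilon^2c_S}\Big)^{1/2}.
\]
This is finite if $3\varepsilon^2\leq\eta$. We may thus differentiate term by term.
\end{proof}

\section{Main result}\label{s:main}

We first define the limit that appears in dimension three. Let $I_1$ and $I_2$ be the simple and double Wiener--It\^o integrals with respect to a white noise on $[0,1]^3$, see Appendix~\ref{s:wiener}.

\begin{definition}\label{d:ros}
Let $\cG$ be the positive Hilbert--Schmidt operator on $L^2([0,1]^3)$ with kernel $3/(2\pi|x-y|)$. The Rosenblatt variable of the unit cube is $Z=I_2(\cG)$.
\end{definition}

If $(\lambda_j)$ are the eigenvalues of $\cG$, then $Z=\sum_j\lambda_j(\xi_j^2-1)$ with independent standard normal $\xi_j$. Its third cumulant is $8\sum_j\lambda_j^3>0$, so $Z$ is not Gaussian. It is the limit of order two in the theorem of Dobrushin and Major \cite{DM}, and has the law of the integral over the cube of the Wick square of the continuum free field.

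\begin{theorem}\label{t:main}
Let $d\in\{3,4\}$. Then $\mu''(0)=2\kappa''(0)>0$, and the following holds as $R\to\infty$.
\begin{enumerate}[(a)]
\item If $d=3$,
\[
\Var(N_R)\sim\frac{9\,\kappa''(0)^2}{2\pi^2}\,R^4\int_{[0,1]^6}\frac{\rmd x\,\rmd y}{|x-y|^2}
\qquad\text{and}\qquad
\frac{N_R-\E[N_R]}{R^2}\overset{\mathcal L}{\longrightarrow}\kappa''(0)\,Z\;.
\]
\item If $d=4$,
\[
\Var(N_R)\sim\frac{16\,\kappa''(0)^2}{\pi^2}\,R^4\log R
\qquad\text{and}\qquad
\frac{N_R-\E[N_R]}{\sqrt{\Var(N_R)}}\overset{\mathcal L}{\longrightarrow}\mathcal N(0,1)\;.
\]
\end{enumerate}
\end{theorem}

The limits come from the sum of squares
\[
V_R=\sum_{x\in\Lambda_R}\big(\varphi_x^2-G(0)\big)
\]
through the following approximation, in which $\|\cdot\|_2$ is the norm of $L^2(\P)$.

\begin{theorem}\label{t:reduction}
Let $d\geq3$. For all $\cP\subset\cS$ and $R\geq1$,
\[
\big\|N_R^\cP-\E[N_R^\cP]-\kappa_\cP''(0)\,V_R\big\|_2\leq CR^{d/2}\;.
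\]
\end{theorem}

Both theorems are proved in Section~\ref{s:proofs}.

\begin{remark}
For $d\geq5$ the covariance is square summable, and $V_R$ has the same order $R^{d/2}$ as the error. A central limit theorem holds in that case whatever the value of $\mu''(0)$, see \cite{MM}. Thus $d=3$ and $d=4$ are the only dimensions in which the alternative had to be decided.
\end{remark}

\begin{remark}
The family $\cP$ enters the leading term only through a constant, as the wavelet filter does in \cite{CRTT}. For instance, we show in Section~\ref{s:positive} that $p_{\{0\}}''(0)>0$. Hence, for $d\in\{3,4\}$, the correlation between the total number of sign clusters and the number of those reduced to one site tends to $1$.
\end{remark}

\section{From the zero level to nearby levels}\label{s:window}

Let $d\in\{3,4\}$. By Theorem~\ref{t:main}, the even function $\mu$ has a strict local minimum at $0$, and $\mu'(\ell)\neq0$ for all small $\ell\neq0$. According to \cite{MM}, the fluctuations at these levels are Gaussian and of order $R^{(d+2)/2}$. In dimension three, the passage between the two behaviours takes place at levels of order $R^{-1/2}$. Let $Y=I_1(\cG^{1/2}\1)$, where $\1$ is the constant function on $[0,1]^3$. This is a Gaussian variable built from the same white noise as $Z$.

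\begin{theorem}\label{t:window}
Let $d=3$ and suppose that $R^{1/2}\ell_R\to s\in\mathbb R$. Then
\[
\frac{N_R(\ell_R)-\E[N_R]}{R^2}\overset{\mathcal L}{\longrightarrow}\kappa''(0)\,\big(Z-2sY+s^2\big)\;.
\]
\end{theorem}

This theorem is also proved in Section~\ref{s:proofs}. We make no claim about the critical levels $\pm\ell_c$, or about the other zeros of $\mu'$.

\section{Chaos expansion of the cluster count}\label{s:chaos}

Fix $d\geq3$ and $\cP\subset\cS$. We sort the clusters by size. For $k\geq1$, let $B_k=\{-k,\dots,k\}^d$ and
\[
F_k(\varphi)=\sum_{S\in\cP,\,|S|=k}\big(\1_{E_S}(\varphi)+\1_{E_S}(-\varphi)\big)\;,\qquad
\theta_k=\sum_{S\in\cP,\,|S|=k}p_S''(0)\;.
\]
Then $F_k$ is an indicator, and an even function of $\varphi|_{B_k}$. By \eqref{e:tails}, $\varepsilon_k=\|F_k\|_2$ satisfies
\begin{equation}\label{e:eps}
\varepsilon_k\leq C\rme^{-\eta k^{1/3}/2}\;.
\end{equation}
For a functional $F$ we write $\tau_xF$ for $F(\varphi_{x+\cdot})$. For centered jointly Gaussian $X,X'$ we write $[XX']=XX'-\E[XX']$.

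\begin{proposition}\label{p:chaos}
There is a symmetric array $b_k$ on $B_k\times B_k$, with $\sum_{y,z}|b_k(y,z)|\leq Ck^d\varepsilon_k$, such that
\begin{equation}\label{e:chaos}
F_k-\E[F_k]=\theta_k[\varphi_0^2]+F_k^{(1)}+F_k^{(2)}+F_k^{(3)}\;,
\end{equation}
where
\[
F_k^{(1)}=\sum_{y,z}b_k(y,z)(\varphi_y^2-\varphi_0^2)\;,\qquad
F_k^{(2)}=-\frac12\sum_{y,z}b_k(y,z)[(\varphi_y-\varphi_z)^2]\;,
\]
and $F_k^{(3)}$ is a function of $\varphi|_{B_k}$ that lies in the sum of the chaoses of order at least $4$ and satisfies $\|F_k^{(3)}\|_2\leq\varepsilon_k$.
\end{proposition}
\begin{proof}
Since $F_k$ is even, its components of odd order vanish. Let $F_k^{(3)}$ be the sum of its components of order at least $4$. The component of order $2$ can be written $\sum_{y,z\in B_k}b_k(y,z)[\varphi_y\varphi_z]$ with $b_k$ symmetric.

Let $\Gamma$ be the covariance matrix of $\varphi|_{B_k}$. The spectrum of $P$ lies in $[-1,1]$, so $\Gamma\geq I/2$. The variance of the component of order $2$ is $2\operatorname{tr}(b_k\Gamma b_k\Gamma)\geq\frac12\sum b_k(y,z)^2$, and it is at most $\varepsilon_k^2$. The bound on $\sum|b_k|$ follows by the Cauchy--Schwarz inequality.

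Next let $T=T_{B_k}$. We have $\E\big[[\varphi_y\varphi_z][T^2]\big]=2$ for $y,z\in B_k$. Hence, by \eqref{e:CM},
\[
2\sum_{y,z}b_k(y,z)=\E\big[F_k\,[T^2]\big]=\frac{\rmd^2}{\rmd\ell^2}\E[F_k(\varphi-\ell)]\Big|_{\ell=0}\;.
\]
As $\E[F_k(\varphi-\ell)]=\sum_{S\in\cP,|S|=k}(p_S(\ell)+p_S(-\ell))$, we get $\sum b_k(y,z)=\theta_k$. It remains to insert the identity $2\varphi_y\varphi_z=\varphi_y^2+\varphi_z^2-(\varphi_y-\varphi_z)^2$.
\end{proof}

For $x\in\Lambda_R$, let $J_{k,x}$ be the indicator that $\tau_xF_k=1$ and that the sign cluster of $x$ is not contained in $\Lambda_R$. It is an even function of $\varphi|_{x+B_k}$, with $\|J_{k,x}\|_2\leq\varepsilon_k$, and it vanishes if $x+B_k\subset\Lambda_R$. Counting each cluster at its smallest site gives
\[
N_R^\cP=\sum_{k\geq1}\sum_{x\in\Lambda_R}(\tau_xF_k-J_{k,x})\;.
\]
With \eqref{e:chaos} and \eqref{e:series}, this yields
\begin{equation}\label{e:decomp}
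N_R^\cP-\E[N_R^\cP]=\kappa_\cP''(0)V_R+\sum_{k\geq1}\sum_{i=0}^3U_{k,R}^{(i)}\;,
\end{equation}
where
\[
U_{k,R}^{(0)}=-\sum_{x\in\Lambda_R}\big(J_{k,x}-\E[J_{k,x}]\big)\;,\qquad
U_{k,R}^{(i)}=\sum_{x\in\Lambda_R}\tau_xF_k^{(i)}\quad(i=1,2,3)\;.
\]

\section{An upper bound for the $L^2$ norm of the terms $U_{k,R}^{(i)}$}\label{s:L2}

\begin{proposition}\label{p:L2}
For all $k,R\geq1$ and $0\leq i\leq3$, we have $\|U_{k,R}^{(i)}\|_2\leq Ck^{2d}\varepsilon_kR^{d/2}$.
\end{proposition}
\begin{proof}
\emph{The case $i=3$.} By Lemma~\ref{l:decor} with $q=4$,
\[
\|U_{k,R}^{(3)}\|_2^2\leq C\varepsilon_k^2k^{4d}R^d\sum_{z\in\Z^d}(1+|z|)^{4(2-d)}\;.
\]
The series converges because $4(d-2)>d$.

\emph{The case $i=2$.} Fix $y,z\in B_k$. The stationary field $\psi_x=\varphi_{x+y}-\varphi_{x+z}$ has spectral density
\[
\frac1{(2\pi)^d}\,\frac{|1-\rme^{\mathrm i\lambda\cdot(y-z)}|^2}{1-d^{-1}\sum_j\cos\lambda_j}\leq Ck^2\;,\qquad\lambda\in[-\pi,\pi]^d\;.
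\]
By Parseval's identity, $\sum_x\Cov(\psi_0,\psi_x)^2\leq Ck^4$. Hence $\|\sum_{x\in\Lambda_R}[\psi_x^2]\|_2\leq Ck^2R^{d/2}$. Summing against $|b_k|$ gives the bound $Ck^{d+2}\varepsilon_kR^{d/2}$.

\emph{The cases $i=0$ and $i=1$.} Call a \emph{slice} any subset of a translate of $\Lambda_R$ on which one coordinate is constant. For a slice $L$,
\[
\sum_{x,x'\in L}(1+|x-x'|)^{2(2-d)}\leq R^{d-1}\sum_{z\in\Z^{d-1},\,|z|_\infty\leq R}(1+|z|)^{2-d}\leq CR^d\;.
\]
The sites $x$ with $J_{k,x}\not\equiv0$ can be partitioned into at most $2dk$ slices. Each centered variable $J_{k,x}-\E[J_{k,x}]$ is even, so it has only components of order at least $2$. By Lemma~\ref{l:decor} with $q=2$, each slice contributes at most $Ck^d\varepsilon_kR^{d/2}$ to $\|U_{k,R}^{(0)}\|_2$.

Finally, for $y\in B_k$, the sum $\sum_{x\in\Lambda_R}(\varphi_{x+y}^2-\varphi_x^2)$ is a signed sum of at most $2dk$ terms $\sum_{x\in L}[\varphi_x^2]$, with $L$ a slice. Each of them has variance $2\sum_{x,x'\in L}G(x-x')^2\leq CR^d$. Summing against $|b_k|$ gives $\|U_{k,R}^{(1)}\|_2\leq Ck^{d+1}\varepsilon_kR^{d/2}$.
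\end{proof}

\section{The leading term and its asymptotic behavior}\label{s:leading}

The limits of $V_R$ are classical, see \cite{DM} for $d=3$. We give a proof because we also need the joint limit with the sum of the field.

\begin{proposition}\label{p:leading}
As $R\to\infty$, the following holds.
\begin{enumerate}[(a)]
\item If $d=3$, then $\big(R^{-5/2}\sum_{x\in\Lambda_R}\varphi_x,\,R^{-2}V_R\big)$ converges in law to $(Y,Z)$, and $R^{-4}\Var(V_R)\to\Var(Z)=2\|\cG\|_{HS}^2$.
\item If $d=4$, then $\Var(V_R)\sim16\pi^{-2}R^4\log R$, and $V_R/\sqrt{\Var(V_R)}$ converges in law to $\mathcal N(0,1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The step function $x\mapsto R^{1/2}\varphi_{\lceil Rx\rceil}$ on $(0,1]^3$ has a covariance operator $\cG_R$ of finite rank, with kernel $R\,G(\lceil Rx\rceil-\lceil Ry\rceil)$. It has the law of the image of the white noise by $\cG_R^{1/2}$. Hence the pair in the statement has the law of $(I_1(\cG_R^{1/2}\1),I_2(\cG_R))$.

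By \eqref{e:Green}, the kernel of $\cG_R$ converges almost everywhere to that of $\cG$. It is bounded by $C|x-y|^{-1}$, which is square integrable. Thus $\cG_R\to\cG$ in Hilbert--Schmidt norm, and so $\cG_R^{1/2}\to\cG^{1/2}$ in operator norm. Both integrals therefore converge in $L^2(\P)$.

(b) By \eqref{e:Green},
\[
\Var(V_R)=2\sum_{x,y\in\Lambda_R}G(x-y)^2\sim2R^4a_4^2\cdot2\pi^2\log R\;.
\]
Moreover $V_R=\sum_j\lambda_{j,R}(\xi_j^2-1)$, where the $\lambda_{j,R}$ are the eigenvalues of the matrix $(G(x-y))_{x,y\in\Lambda_R}$. They are at most the largest row sum, which is $O(R^2)=o(\sqrt{\Var(V_R)})$. Lyapunov's theorem applies.
\end{proof}

\section{Positivity of the coefficient}\label{s:positive}

Let $\xi$ be standard normal, let $\tail(a)=\P(\xi>a)$, and set
\[
h(a)=\E[\xi-a\mid\xi>a]\;.
\]
The function $h$ is positive, decreasing and convex, see Lemma~\ref{l:h}. A normal variable with mean $-a$ and variance $1$, conditioned to be positive, has mean $h(a)$.

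\subsection{Distribution among the boundary sites}

For a finite connected set $S$ and $x\in\partial S$, define
\[
H_{S,x}=\frac1{2d}\sum_{y\in S,\,y\sim x}\varphi_y\;,
\]
which is positive on $E_S$.

\begin{lemma}\label{l:site}
For $x\in\partial S$,
\[
\E\big[\1_{E_S}|\varphi_x|\big]=\E\big[\1_{E_S}h(m_x)\big]\geq\E\big[\1_{E_S}h(H_{S,x})\big]\;.
\]
\end{lemma}
\begin{proof}
The event $E_S$ is the intersection of $\{\varphi_x<0\}$ with an event that depends on the other sites. Given these sites, $-\varphi_x$ is normal with mean $-m_x$ and variance $1$. This gives the equality.

By the Markov property, for $z\notin\overline S$, the conditional mean of $\varphi_z$ given $\varphi|_{\overline S}$ is $\sum_w\pi_z(w)\varphi_w$. Here $\pi_z(w)$ is the probability that the walk started at $z$ first visits $\overline S$ at $w$. Such a site $w$ must belong to $\partial S$. On $E_S$, the conditional mean of $\varphi_z$ is therefore nonpositive for every $z\notin S$, and so
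\[
\E[m_x\mid\varphi|_{\overline S}]\leq H_{S,x}\qquad\text{on }E_S\;.
\]
Since $h$ is convex and decreasing, the inequality follows from Jensen's inequality.
\end{proof}

\begin{proposition}\label{p:transport}
Suppose that $X_S=m_0$ for all $S$, or that $X_S=H_{S,0}$ for all $S$. Then
\begin{equation}\label{e:transport}
\kappa''(0)\geq p_{\{0\}}''(0)-D\;,\qquad
D=2\,\E\Big[\sum_{S}\1_{E_S}\,e_{\overline S}(0)\,\big(1-\sqrt{c_S}\,h(X_S)\big)_+\Big]\;,
\end{equation}
where the sum is over all finite connected sets $S$ with $|S|\geq2$ and $0\in\partial S$.
\end{proposition}
\begin{proof}
We have $T^2-c\geq2(\sqrt c\,T-c)$ for all real $T$ and $c>0$. With \eqref{e:Tpos} and $c_S=\sum_{x\in\partial S}e_{\overline S}(x)$, this gives
\[
p_S''(0)\geq2\sum_{x\in\partial S}e_{\overline S}(x)\,\E\big[\1_{E_S}(\sqrt{c_S}\,|\varphi_x|-1)\big]\;.
\]
By Lemma~\ref{l:site}, we may replace $|\varphi_x|$ by $h(m_x)$ or by $h(H_{S,x})$. We then keep only the negative part of the integrand, and sum over the shapes with $|S|\geq2$. The map $(S,x)\mapsto S-x$ is a bijection from the pairs with $S\in\cS$ and $x\in\partial S$ onto the finite connected sets whose boundary contains $0$. Translation invariance and \eqref{e:series} give \eqref{e:transport}.
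\end{proof}

The sets $S$ that contribute to $D$ for a given $\varphi$ are distinct positive clusters. They are therefore disjoint, each contains a neighbour of $0$, and $\varphi_0<0$ as soon as there is one of them.

We now turn to the first term in \eqref{e:transport}. Write $E=E_{\{0\}}$ and $t=-m_0$, so that $t>0$ on $E$. By Lemma~\ref{l:cap}(ii), $c_{\{0\}}=1/v$ and $T_{\overline{\{0\}}}=t/v$. Hence, by \eqref{e:series} and Jensen's inequality,
\begin{equation}\label{e:single}
p_{\{0\}}''(0)\geq\frac{\P(E)}{v}\Big(\frac{\bar t^{\,2}}{v}-1\Big)\;,\qquad\text{where }\bar t=\E[t\mid E]\;.
\end{equation}
By symmetry, $\E[|\varphi_x|\mid E]=\bar t$ for each $x\sim0$. Given its neighbours, $\varphi_0$ is normal with mean $-t$ and variance $1$, so
\begin{equation}\label{e:rbar}
\E[\varphi_0\mid E]=\E[h(t)\mid E]\leq h(0)\;.
\end{equation}

\subsection{The case $d=3$}

We use two values of the Green function, rounded to six decimals (see \cite{GB}):
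\begin{equation}\label{e:values}
v=0.516386\;,\qquad g:=G((1,1,0))=0.331149\;.
\end{equation}

\begin{proposition}\label{p:D3}
If $d=3$ and $X_S=H_{S,0}$, then $D<0.0087$.
\end{proposition}
\begin{proof}
Let $S$ be as in \eqref{e:transport}, and let $n\geq1$ be the number of neighbours of $0$ in $S$. By Lemma~\ref{l:cap}(iii) and (iv),
\[
c_S\geq2.4\;,\qquad n\,e_{\overline S}(0)\leq0.54\;.
\]
By Lemma~\ref{l:h}, $h(0.48)>2.4^{-1/2}$ and $|h'(0.48)|<0.272$. As $h$ is decreasing and convex, for $a\geq0$ we have
\[
\big(1-\sqrt{c_S}\,h(a)\big)_+\leq0.272\sqrt{2.4}\,(a-0.48)_+\leq0.272\sqrt{2.4}\,\frac{a^2}{4\cdot0.48}\leq0.22\,a^2\;.
\]
By the Cauchy--Schwarz inequality, $H_{S,0}^2\leq\frac n{36}\sum_{y\in S,\,y\sim0}\varphi_y^2$. Since the contributing clusters are disjoint, the sum over $S$ in \eqref{e:transport} is at most
\[
0.22\cdot\frac{0.54}{36}\;\1_{\{\varphi_0<0\}}\sum_{y\sim0}(\varphi_y)_+^2\;.
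\]
For $y\sim0$, the correlation of $\varphi_0$ and $\varphi_y$ is $\rho=v/(1+v)=0.34053\ldots$. Integration in polar coordinates gives
\[
\E\big[\1_{\{\varphi_0<0\}}(\varphi_y)_+^2\big]=\frac{1+v}{2\pi}\Big(\arccos\rho-\rho\sqrt{1-\rho^2}\Big)<0.218\;.
\]
Thus $D\leq2\cdot0.22\cdot(0.54/36)\cdot6\cdot0.218<0.0087$.
\end{proof}

\begin{proposition}\label{p:S3}
If $d=3$, then $p_{\{0\}}''(0)>0.0109$.
\end{proposition}
\begin{proof}
Let $u_1,\dots,u_6$ be the values of $-\varphi$ at the neighbours of $0$, and let $r=\varphi_0$. Then $t=\frac16\sum_iu_i$, and $E$ is the event that all seven variables are positive.

The covariance matrix $\Sigma$ of $u$ has entries $1+v$ on the diagonal, $g'=G((2,0,0))$ for opposite neighbours, and $g$ elsewhere. The harmonicity of $G$ at a neighbour of $0$ reads $6v=1+v+g'+4g$. Hence $\Sigma$ has the eigenvalue $6v$ on the constants. On the odd vectors, and on the even vectors with zero sum, it has respectively the eigenvalues
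\[
\alpha=1+v-g'=2-4(v-g)\approx1.25905\;,\qquad\beta=1+v+g'-2g=6(v-g)\approx1.11142\;,
\]
with multiplicities $3$ and $2$. The density of $(u,r)$ is
\[
f(u,r)=(2\pi)^{-7/2}(6v\alpha^3\beta^2)^{-1/2}\exp\Big(-\frac12\Big(\sum_{i,j}L_{ij}u_iu_j+2rt+r^2\Big)\Big)\;,
\]
where $L_{ij}=(\Sigma^{-1})_{ij}+1/36$. By symmetry, the numbers $A=L_{ii}$ and $B=-\sum_{j\neq i}L_{ij}$ do not depend on $i$. From the trace and the row sums of $\Sigma^{-1}$,
\[
A=\frac16\Big(\frac1{6v}+\frac3\alpha+\frac2\beta\Big)+\frac1{36}\approx0.77861\;,\qquad
B=A-\frac1{6v}-\frac16\approx0.28919\;.
\]

We first bound $\bar t$. Given $E$ and the six other variables, $u_i$ is a normal variable of variance $1/A$ conditioned to be positive. Its conditional mean is
\[
A^{-1/2}\,h\Big(A^{-1/2}\Big(\sum_{j\neq i}L_{ij}u_j+\frac r6\Big)\Big)\;.
\]
We apply \eqref{e:tangent}, take the expectation given $E$, and use \eqref{e:rbar}. With $\gamma=1-2/\pi$, this gives
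\[
\bar t\geq A^{-1/2}h(0)+\frac\gamma A\Big(B\bar t-\frac{h(0)}6\Big)\;.
\]
Since $A>\gamma B$, it follows that
\[
\bar t\geq h(0)\,\frac{\sqrt A-\gamma/6}{A-\gamma B}>0.97\;.
\]

We next bound $\P(E)$. Let $f_0$ be the density of $(\frac54|\xi_1|,\dots,\frac54|\xi_6|,\frac23|\xi_7|)$, with independent standard normal $\xi_i$. It is supported on the positive orthant. By Jensen's inequality, $\log\P(E)\geq\int f_0\log(f/f_0)$. Using $\E|\xi_i|=\sqrt{2/\pi}$, we find that the right-hand side equals
\[
6\log\frac54+\log\frac23-7\log2+\frac72-\frac12\log(6v\alpha^3\beta^2)
-\frac12\Big(\frac{75}8\Big(A-\frac{2B}\pi\Big)+\frac{10}{3\pi}+\frac49\Big)\;.
\]
The six terms are approximately $1.33886$, $-0.40547$, $-4.85203$, $3.5$, $-1.01661$ and $-3.53950$. Their sum exceeds $-4.975$, so $\P(E)>0.0069$.

Finally, by \eqref{e:single}, $p_{\{0\}}''(0)\geq0.0069\,(0.97^2/v-1)/v>0.0109$.
\end{proof}

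\subsection{The case $d=4$}

Here the capacities are larger and rougher bounds are enough. We only need the value $v=0.239467$, rounded to six decimals (see \cite{Mon}).

\begin{proposition}\label{p:d4}
If $d=4$ and $X_S=m_0$, then $vD<1.2\cdot10^{-4}$ and $v\,p_{\{0\}}''(0)>2.8\cdot10^{-4}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{l:cap}(ii), $c_S\geq1/v$ and $e_{\overline S}(0)\leq1/(8v)$. At most eight clusters contribute to \eqref{e:transport}, and $\P(\varphi_0<0\mid m_0)=\tail(m_0)$. Hence
\[
vD\leq2\,\E\big[\tail(m_0)\,(1-h(m_0)/\sqrt v)_+\big]\;.
\]
By Lemma~\ref{l:h}, $h(1.18)>\sqrt v$ and $|h'(1.18)|<0.18$. Thus $(1-h(a)/\sqrt v)_+\leq0.18\,(a-1.18)_+/\sqrt v$ for all $a$. Since $m_0$ has the law of $\sqrt v\,\xi$ and $1.18/\sqrt v>2.41$,
\[
vD\leq2\cdot0.18\cdot\tail(1.18)\,\E(\xi-2.41)_+\leq2\cdot0.18\cdot0.12\cdot0.0027<1.2\cdot10^{-4}\;.
\]

For the second bound, Lemma~\ref{l:site} with $S=\{0\}$, together with \eqref{e:tangent} and \eqref{e:rbar}, gives
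\[
\bar t\geq\E[h(\varphi_0/8)\mid E]\geq h(0)\Big(1-\frac{1-2/\pi}8\Big)>0.76\;.
\]
Let $E'$ be the event that $\varphi$ is negative at the eight neighbours of $0$. All covariances are positive, so $\P(E')\geq2^{-8}$ by Slepian's inequality. For $\theta>0$, Jensen's inequality gives $\exp(\theta\,\E[t\mid E'])\leq2^8\rme^{\theta^2v/2}$. Optimizing in $\theta$, we get $\E[t\mid E']\leq\sqrt{16v\log2}<1.63$. As $\tail$ is convex and decreasing on $[0,\infty)$,
\[
\P(E)=\E\big[\1_{E'}\tail(t)\big]\geq2^{-8}\,\tail(1.63)>2\cdot10^{-4}\;.
\]
Since $0.76^2/v-1>1.4$, the result follows from \eqref{e:single}.
\end{proof}

\section{Proof of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:reduction}]
By \eqref{e:decomp} and Proposition~\ref{p:L2}, the norm to be bounded is at most $CR^{d/2}\sum_kk^{2d}\varepsilon_k$. This series is bounded independently of $\cP$ by \eqref{e:eps}.
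\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For $d=3$, Propositions~\ref{p:transport}, \ref{p:D3} and~\ref{p:S3} give
\[
\kappa''(0)>0.0109-0.0087>0.002\;.
\]
For $d=4$, Propositions~\ref{p:transport} and~\ref{p:d4} give $v\,\kappa''(0)>1.6\cdot10^{-4}$. In both cases, Proposition~\ref{p:leading} shows that $R^{d/2}=o(\|V_R\|_2)$. Theorem~\ref{t:reduction} with $\cP=\cS$ then gives
\[
\|N_R-\E[N_R]-\kappa''(0)V_R\|_2=o\big(\|\kappa''(0)V_R\|_2\big)\;.
\]
The variance asymptotics and the limits in law follow from those of $V_R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:window}]
Let $\Delta_R=N_R-\E[N_R]-\kappa''(0)V_R$. This is a function of $\varphi$ on $\overline{\Lambda_R}$, a set of capacity at most $CR$ (see \cite{LL}). By \eqref{e:CM}, the Cauchy--Schwarz inequality and Theorem~\ref{t:reduction},
\[
\E|\Delta_R(\varphi-\ell_R)|\leq\|\Delta_R\|_2\,\rme^{C\ell_R^2R}=O(R^{3/2})\;.
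\]
Now $N_R(\ell_R)$ is the number of sign clusters of $\varphi-\ell_R$ in $\Lambda_R$. Hence
\[
N_R(\ell_R)-\E[N_R]=\kappa''(0)\Big(V_R-2\ell_R\sum_{x\in\Lambda_R}\varphi_x+\ell_R^2R^3\Big)+\Delta_R(\varphi-\ell_R)\;.
\]
We divide by $R^2$ and apply Proposition~\ref{p:leading}(a).
\end{proof}

\appendix

\section{Technical lemmas}

\begin{lemma}\label{l:cap}
Let $S$ be a nonempty finite connected set.
\begin{enumerate}[(i)]
\item We have $|S|^{1/3}/C\leq\Cap(S)\leq c_S\leq2d\,\Cap(S)$.
\item For $S=\{y\}$, the measure $e_{\overline S}$ gives mass $1/(2dv)$ to each neighbour of $y$. For any $S$, we have $c_S\geq1/v$ and $e_{\overline S}\leq1/(2dv)$.
\item If $d=3$ and $|S|\geq2$, then $c_S\geq2.4$.
\item If $d=3$ and $0\in\partial S$ has $n$ neighbours in $S$, then $n\,e_{\overline S}(0)\leq0.54$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use three standard facts, see \cite{LL}. The capacity is increasing. We have $e_K(x)\leq e_{K'}(x)$ for $x\in K'\subset K$. Finally $\Cap(K)\geq1/\langle\omega,G\omega\rangle$ for every probability measure $\omega$ on $K$.

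(i) By \eqref{e:Green}, $\sum_{y\in S}G(x-y)\leq C|S|^{2/d}$ for all $x$. Taking $\omega$ uniform on $S$ gives $\Cap(S)\geq|S|^{1-2/d}/C$, and $1-2/d\geq1/3$. For the last inequality, $\Cap(S)=\langle e_S,Ge_{\overline S}\rangle=\langle Ge_S,e_{\overline S}\rangle$, and $Ge_S\geq1/(2d)$ on $\overline S$.

(ii) The potential $GP\delta_y=G\delta_y-\delta_y$ equals $v$ on $\overline{\{y\}}$. Hence $e_{\overline{\{y\}}}=P\delta_y/v$. The general bounds follow by monotonicity, since each site of $\partial S$ has a neighbour $y\in S$.

(iii) Take two neighbouring sites of $S$. Let $\nu$ be the uniform probability on them, and $\omega$ the uniform probability on their ten other neighbours. Then $P\nu=\frac16\nu+\frac56\omega$. Since $GP\nu=G\nu-\nu$, we get $G\omega=G\nu-\frac65\nu$. The supports of $\nu$ and $\omega$ are disjoint, so
\[
\langle\omega,G\omega\rangle=\langle G\omega,\nu\rangle=\langle\nu,G\nu\rangle-\frac35=v-\frac1{10}<\frac1{2.4}\;.
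\]

(iv) If $n=1$, the bound follows from (ii). Let $n\geq2$. To escape from $\overline S$, the walk started at $0$ must first step to one of the $6-n$ neighbours $z$ that are not in $S$. For each such $z$, there is a neighbour $y$ of $0$ in $S$ with $y\neq-z$, so that $G(z-y)=g$. By (ii), the walk started at $z$ visits $\overline{\{y\}}\subset\overline S$ with probability $g/v$. Therefore, by \eqref{e:values},
\[
n\,e_{\overline S}(0)\leq\frac{n(6-n)}6\Big(1-\frac gv\Big)\leq\frac32\Big(1-\frac gv\Big)<0.54\;.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:h}
The function $h$ is positive, decreasing and convex. It satisfies $h(0)=\sqrt{2/\pi}$ and
\begin{equation}\label{e:tangent}
h(a)\geq h(0)-(1-2/\pi)\,a\;,\qquad a\in\mathbb R\;.
\end{equation}
Moreover, to four decimals,
\[
h(0.48)=0.6465\;,\quad h'(0.48)=-0.2718\;,\quad h(1.18)=0.4911\;,\quad h'(1.18)=-0.1793\;.
\]
\end{lemma}
\begin{proof}
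The function $h(a)+a=(2\pi)^{-1/2}\rme^{-a^2/2}/\tail(a)$ is the normal hazard rate. Sampford \cite{Sam} proved that it is convex, with derivative in $(0,1)$. Differentiation gives $h'(a)=h(a)(h(a)+a)-1$, and \eqref{e:tangent} is the tangent at $0$. The numerical values follow from $\tail(0.48)=0.315614$ and $\tail(1.18)=0.119000$.
\end{proof}

The two other normal integrals used in Section~\ref{s:positive} are $\tail(1.63)=0.05155$ and $\E(\xi-2.41)_+=0.00264$, to five decimals.

\begin{lemma}\label{l:decor}
Let $F$ and $F'$ be square integrable functions of $\varphi$ on $x+B_k$ and on $x'+B_k$ respectively, both in the sum of the chaoses of order at least $q\geq1$. Then
\[
|\E[FF']|\leq\big(Ck^d(1+|x-x'|)^{2-d}\big)^q\,\|F\|_2\|F'\|_2\;.
\]
\end{lemma}
\begin{proof}
By \eqref{e:gebelein}, it is enough to bound by $Ck^d(1+|x-x'|)^{2-d}$ the correlation between linear combinations of the field on the two boxes. If $|x-x'|_\infty\leq4k$, this bound exceeds $1$ for $C$ large. Otherwise, let $\sum_ya_y\varphi_y$ be a combination of variance $1$ on one of the boxes. Since $G\geq I/2$, we have $\sum_ya_y^2\leq2$, and so $\sum_y|a_y|\leq Ck^{d/2}$. The claim then follows from \eqref{e:Green}.
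\end{proof}

\section{Wiener chaos}\label{s:wiener}

We refer to \cite{Jan} for the following facts. Let $\mathcal H$ be a Gaussian Hilbert space. The square integrable functionals of $\mathcal H$ form the orthogonal sum of the chaoses of orders $q=0,1,2,\dots$. The chaos of order $q$ is isometric, up to a constant, to the $q$th symmetric tensor power of $\mathcal H$. The map $\varphi\mapsto-\varphi$ acts on it as multiplication by $(-1)^q$. The second chaos is the closed span of the variables $[XX']$ with $X,X'\in\mathcal H$. If $F$ is measurable with respect to a closed subspace of $\mathcal H$, so are its components.

Let $\mathcal H_1,\mathcal H_2$ be closed subspaces, and let $\varrho\leq1$ be the largest correlation between an element of $\mathcal H_1$ and an element of $\mathcal H_2$. The orthogonal projection from $\mathcal H_1$ to $\mathcal H_2$ has norm $\varrho$, so its $j$th tensor power has norm at most $\varrho^j$. Hence, if $F$ and $F'$ are functionals of $\mathcal H_1$ and $\mathcal H_2$ with components only of order at least $q$,
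\begin{equation}\label{e:gebelein}
|\E[FF']|\leq\varrho^q\,\|F\|_2\|F'\|_2\;.
\end{equation}

Finally, a white noise on $[0,1]^3$ is a linear isometry $I_1$ from $L^2([0,1]^3)$ onto a Gaussian Hilbert space. If $\mathcal A$ is a symmetric Hilbert--Schmidt operator with eigenvalues $\lambda_j$ and orthonormal eigenfunctions $f_j$, the double integral of its kernel is
\[
I_2(\mathcal A)=\sum_j\lambda_j\big(I_1(f_j)^2-1\big)\;.
\]
The map $I_2$ is linear, and $\E[I_2(\mathcal A)^2]=2\|\mathcal A\|_{HS}^2$.

\end{document}
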